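\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\renewcommand{\arraystretch}{1.4}

\newcommand{\id}{\mathsf{id}}
\newcommand{\1}{\mathbf 1}
\newcommand{\s}{\mathcal}
\newcommand{\bb}{\mathbb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sVec}{sVec}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}

\title[Real Braided Fusion Categories without Ribbon Structures]{Braided Fusion Categories over the Reals without Ribbon Structures}
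\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Braided fusion categories over the real numbers model anyon theories with time reversal symmetry. We construct a nondegenerate one that has no ribbon structure, and in fact no pivotal structure. The braided case of the pivotal conjecture of Etingof, Nikshych and Ostrik is therefore false over $\mathbb R$. The complexification of our example is a modular category of rank $56$. It has exactly two ribbon structures, of central charges $2$ and $-2$, and time reversal exchanges them. We also give counterexamples over every field of characteristic zero that lacks some root of unity of $2$-power order.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{GJS24}, Green, Jiang and Sanford classified the braidings on the real Tambara-Yamagami categories of \cite{PSS23}. They were motivated by the proposal that braided fusion categories over $\mathbb R$ describe $(2+1)$D topological field theories with time reversal symmetry. The usual passage from a braided category to invariants of framed links and $3$-manifolds needs one more ingredient, a ribbon structure. In each family for which \cite{GJS24} computes the twists, there are two, and both are ribbon. This paper asks whether a real braided fusion category always has a ribbon structure, and shows that it need not.

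The question is the real, braided case of the conjecture of Etingof, Nikshych and Ostrik that every fusion category is pivotal \cite[Conjecture 2.8]{ENO05}. Lin and Zheng recently disproved that conjecture over $\mathbb C$ \cite{LZ26}; see also \cite{LWZ26}. Their category is built from a Lagrangian algebra in a modular category, so its Drinfeld center is ribbon, and their construction leaves the braided case open. That case asks, in particular, whether ``nondegenerate braided'' and ``modular'' describe the same categories. It also appears as a hypothesis in work on property F \cite{LR26}.

Over a field with few roots of unity, pivotality can fail because a quantum dimension does not lie in the field (see Section \ref{sec:Fields}). This does not happen over $\mathbb R$, because the squared norms of simple objects of a complex fusion category are positive \cite[Theorem 2.3]{ENO05}. Moreover, a ribbon structure with positive dimensions is unique when it exists, so it descends to every real form. A real counterexample must therefore be non-unitary, and it must fail for a different reason.

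We start from $SO(3)_3$, the even part of $SU(2)_6$, whose anomalous time reversal symmetry was studied by Fidkowski, Chen and Vishwanath \cite{FCV13}. The two types of odd simple object in $SU(2)_6$ have dimensions in the ratio $\sqrt2$, and time reversal on the even part exchanges the two types of braiding behavior that they exhibit. We combine several copies so that time reversal extends to the odd objects, after replacing $\sqrt2$ by $-\sqrt2$ in exactly one copy. Time reversal then changes the sign of every odd dimension.

The idea of conjugating $\sqrt2$ in only one factor is due to Lin and Zheng, who used it to produce an algebra of dimension zero, and Gauss sums were brought into the problem in \cite{LWZ26}. The obstructions that we meet in extending time reversal are the layers of the ``anomaly cascade'' of Bulmash and Barkeshli \cite{BB22} (see also \cite{ABK21}). We remove them by direct arguments and do not rely on that theory.

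\subsection{Results}

Our main result is Theorem \ref{thm:Main}:
\begin{quote}
\emph{There is a nondegenerate braided fusion category $\s R_{\bb R}$ over $\bb R$, with $\End(\1)=\bb R$, that admits no pivotal structure.}
\end{quote}
It has $36$ simple objects, of which $8$ are real, $8$ are quaternionic and $20$ are complex. Its complexification $\s R$ is obtained from three copies of $SU(2)_6$, one Galois conjugate of $SU(2)_6$, and one Ising category, by condensing all products of an even number of their five fermions.

We assemble $\s R$ from two halves $\s M$ and $\s M'$. All three categories have antilinear braided autoequivalences, whose behavior is summarized in Table \ref{table:Summary}. The sign change is already present in $\s M'$. The role of $\s M$ is to turn an antilinear equivalence into an action of $\bb Z/2\bb Z$.

\begin{table}[!h]
\caption{Antilinear symmetry and ribbon structures}
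\label{table:Summary}
\begin{tabular}{|c|c|c|c|}\hline
Category & $\s M$ & $\s M'$ & $\s R$\\ \hline
Rank & $14$ & $14$ & $56$\\ \hline
Number of twists (all ribbon) & $2$ & $2$ & $2$\\ \hline
Gauss sums & Real & Imaginary & Imaginary\\ \hline
Effect of the symmetry on twists & Fixed & Exchanged & Exchanged\\ \hline
\end{tabular}
\end{table}

For unitary theories, time reversal forces the central charge $c$ to be $0$ or $4$ modulo $8$. The same holds for the Gauss sum of the quadratic form of a pointed category with a real form \cite[Section 3]{San26}. In general we show that a real form forces $c$ to be an even integer (Proposition \ref{prop:Even}). This is sharp, since the two ribbon structures of $\s R$ have $c=\pm2$.

There are three further results.
\begin{itemize}
\item The Drinfeld center of a real fusion category need not be pivotal (Corollary \ref{cor:Center}).
\item There is no way to choose ribbon structures on the complex braided fusion categories that admit them, compatibly with equivalences and complex conjugation (Corollary \ref{cor:Canonical}).
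\item Nondegenerate braided fusion categories without pivotal structures exist over every field of characteristic zero that lacks a root of unity of $2$-power order (Theorem \ref{thm:Fields}). This covers all number fields, and all local fields of characteristic zero except $\bb C$.
\end{itemize}
We do not settle the braided conjecture over $\bb C$. Lemma \ref{lem:TwoTwists} explains why our sign change cannot be produced by a linear symmetry.

\section{Background}

Our references are \cite{EGNO15} for fusion categories and \cite{San25} for fusion categories over general fields. Categories are over $\bb C$ unless another field is named. A braided fusion category over $K$ with $\End(\1)=K$ is \emph{nondegenerate} if its extension to $\overline K$ is. We write $\beta$ for braidings, and we often omit $\otimes$ and associators.

\begin{definition}
A \emph{twist} on a braided fusion category is a natural automorphism $\theta$ of the identity functor such that
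\[\theta_{x\otimes y}=\beta_{y,x}\beta_{x,y}(\theta_x\otimes\theta_y).\]
It is \emph{ribbon} if $\theta_{x^*}=\theta_x^*$.
\end{definition}

The Drinfeld isomorphism identifies twists with pivotal structures, and ribbon twists with spherical structures \cite[Section 8.10]{EGNO15}. In particular a twist determines a dimension function $d$. If twists exist, they form a torsor over $\Aut_\otimes(\id)$.

A ribbon twist on a nondegenerate category has a Gauss sum
\[\tau=\sum_{x\text{ simple}}d(x)^2\theta_x,\qquad\text{with}\quad |\tau|^2=\sum_{x\text{ simple}}d(x)^2>0 .\]
The central charge is defined modulo $8$ by $\tau/|\tau|=e^{2\pi ic/8}$.

An antilinear braided autoequivalence $T$ carries a twist $\theta$ to the twist $\theta'$ defined by $\theta'_{Tx}=T(\theta_x)$. The corresponding dimensions and Gauss sums satisfy
\begin{equation}\label{eqn:Transport}
d'(Tx)=\overline{d(x)},\qquad \tau'=\overline\tau .
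\end{equation}
The same holds with any field automorphism in place of complex conjugation.

\begin{definition}
A \emph{real structure} on a braided fusion category is an antilinear braided autoequivalence $T$ together with a monoidal isomorphism $u\colon T^2\to\id$ such that $T(u_x)=u_{Tx}$ for all $x$.
\end{definition}

\begin{fact}[{\cite{EG12}; see also \cite[Section 2]{San26}}]\label{fact:Descent}
The equivariantization of $\s C$ by a real structure is a braided fusion category $\s C_{\bb R}$ over $\bb R$, with $\End(\1)=\bb R$, whose complexification is $\s C$. A twist on $\s C_{\bb R}$ extends to a twist on $\s C$ that is fixed by $T$.

The simple objects of $\s C_{\bb R}$ correspond to the $T$-orbits of simple objects of $\s C$. An orbit of size two gives a complex simple. If $f\colon Tx\to x$ is an isomorphism, then $f\circ T(f)=\kappa u_x$ for some $\kappa\in\bb R^\times$. The corresponding simple is real if $\kappa>0$ and quaternionic if $\kappa<0$, and we use the same words for $x$.
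\end{fact}

\section{Fermions and stacking}\label{sec:Fermions}

This section collects the facts about fermions that we need. They are standard (see for example \cite{BGH17}), and we include the short proofs.

A \emph{fermion} in a braided fusion category $\s C$ is an object $\psi$ with $\psi\otimes\psi\cong\1$ and $\beta_{\psi,\psi}=-\id$. The double braiding with $\psi$ is a sign on each simple object. It defines an element $\epsilon\in\Aut_\otimes(\id_{\s C})$ and a grading $\s C=\s C_0\oplus\s C_1$ into \emph{even} and \emph{odd} parts. A ribbon twist with $d(\psi)=1$ has $\theta_\psi=-1$, so $\theta_{\psi x}=-\theta_x$ for even simple $x$. Hence only odd simples can be fixed by $\psi\otimes-$.

\begin{definition}
A \emph{spin category} is a nondegenerate braided fusion category $\s C$ with a fermion $\psi$ and a ribbon twist $\theta$ for which $d(\psi)=1$. We call it \emph{reduced} if $\Aut_\otimes(\id_{\s C_0})$ is trivial and $\1,\psi$ are the only invertible objects of $\s C_0$.
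\end{definition}

\begin{lemma}\label{lem:TwoTwists}
Let $\s C$ be a reduced spin category. Then $\Aut_\otimes(\id_{\s C})=\{1,\epsilon\}$. The only twists are $\theta$ and $\epsilon\theta$. Both are ribbon, and their Gauss sums are $\tau$ and $-\tau$.

Every linear braided autoequivalence fixes both twists. An antilinear one either fixes them, in which case $\tau$ is real, or exchanges them, in which case $\tau$ is imaginary.
\end{lemma}

\begin{proof}
An element of $\Aut_\otimes(\id_{\s C})$ is trivial on $\s C_0$. A product of two odd objects is even, so the element acts on all odd simples by a single scalar, whose square is $1$. The even terms of the Gauss sum cancel in pairs $\{x,\psi x\}$, so multiplying $\theta$ by $\epsilon$ negates $\tau$. The remaining claims follow from \eqref{eqn:Transport}, because $\tau\neq0$.
\end{proof}

\begin{notation}
For a simple object $x$, let $\chi_x(y)$ be the scalar obtained from $\beta_{y,x}\beta_{x,y}$ by taking the partial trace over $y$. This is the effect of a loop labeled $y$ around a strand labeled $x$.
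\end{notation}

If $x$ is odd then $\chi_x(\psi y)=-\chi_x(y)$. The even part of a reduced spin category has only one pivotal structure. So every antilinear braided autoequivalence $T$ of a reduced spin category that fixes $\psi$ satisfies
\begin{equation}\label{eqn:Chi}
\chi_{Tx}(Ty)=\overline{\chi_x(y)}\qquad\text{for even }y,
\end{equation}
whether or not $T$ fixes the twist.

\subsection{Stacking}

Let $\s C$ and $\s D$ be ribbon fusion categories with fermions of dimension $1$. Put $b=\psi\boxtimes\psi$. Then $\Lambda=\1\oplus b$ is the regular algebra of a Tannakian subcategory of $\s C\boxtimes\s D$.

\begin{definition}
The \emph{stack} $\s C\odot\s D$ is the category of local $\Lambda$-modules, that is, of right $\Lambda$-modules in
\[(\s C_0\boxtimes\s D_0)\oplus(\s C_1\boxtimes\s D_1).\]
We write $x\odot y$ for the free module on $x\boxtimes y$. The fermion of the stack is $\psi\odot\1\cong\1\odot\psi$. We write $\varphi$ for the functor that negates the action of $b$ on each module.
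\end{definition}

The functor $\varphi$ does not change underlying objects or morphisms. It is a strict braided autoequivalence with $\varphi^2=\id$.

By \cite{KO02} and \cite[Sections 4 and 6]{DGNO10}, the stack is a ribbon fusion category, the free module functor is a ribbon functor, and the dimension of a module is half that of its underlying object. The even part of the stack is $\s C_0\odot\s D_0$. A stack of spin categories is a spin category, and
\begin{equation}\label{eqn:GaussStack}
\tau(\s C\odot\s D)=\tfrac12\,\tau(\s C)\,\tau(\s D).
\end{equation}
An iterated stack is the category of local modules over the regular algebra of the even products of the fermions. Thus it does not depend on the order of the factors, and neither do the inclusions of the even parts of smaller stacks, which are given by extension of scalars.

\begin{lemma}\label{lem:StackSimples}
Every simple object of $\s C\odot\s D$ is a summand of $x\odot y$ for some simple $x$ and $y$ of the same parity. The pair $(x,y)$ is unique up to replacing it by $(\psi x,\psi y)$.
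\begin{enumerate}[label=(\roman*)]
\item If $\psi$ fixes neither $x$ nor $y$, then $x\odot y$ is simple and is not fixed by $\psi$.
\item If $\psi$ fixes exactly one of them, then $x\odot y$ is simple and is fixed by $\psi$.
\item If $\psi$ fixes both, then $x\odot y$ is a sum of two nonisomorphic simples of equal dimension. They are exchanged by $\varphi$, and also by $\psi$.
\end{enumerate}
In every case $\varphi(x\odot y)\cong x\odot y$.
\end{lemma}

\begin{proof}
The first statements, together with (i) and (ii), follow from the adjunction
\[\Hom(x\odot y,x'\odot y')\cong\Hom\big(x\boxtimes y,\;(x'\boxtimes y')\oplus(\psi x'\boxtimes\psi y')\big).\]
The sign automorphism of $\Lambda$ gives the isomorphism $\varphi(x\odot y)\cong x\odot y$.

In (iii), the two summands are $x\boxtimes y$ with its two actions of $b$, which differ by a sign. Choose an isomorphism $f\colon\psi x\to x$ and put $g=f\beta_{x,\psi}$. Each action has the form $g\boxtimes h$ for an isomorphism $h\colon y\psi\to y$. Naturality and $\beta_{\psi,\psi}=-\id$ give $g(f\otimes\id)=-f(\id\otimes g)$. So $f\boxtimes\id$ identifies the product of $\psi$ and either summand with the other summand.
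\end{proof}

\subsection{The sixteenfold way}

Let $\s E$ be a braided fusion category with M\"uger center $\sVec$. A \emph{minimal extension} of $\s E$ is a nondegenerate category $\s C$ with a fermion, together with a braided equivalence $\iota\colon\s E\to\s C_0$. Two minimal extensions are equivalent if there is a braided equivalence $F$ with $F\iota\cong\iota'$ as monoidal functors.

\begin{theorem}[{\cite{Kit06,LKW17,BGH17}}]\label{thm:Sixteen}
The category $\sVec$ has sixteen minimal extensions $\s I_\nu$, indexed by $\nu\in\bb Z/16\bb Z$. Each has a single $\psi$-orbit of odd simples, and a ribbon twist with positive dimensions for which $\tau(\s I_\nu)=2e^{2\pi i\nu/16}$. If $\s E$ has a minimal extension, then $\s C\mapsto\s C\odot\s I_\nu$ is a free and transitive action of $\bb Z/16\bb Z$ on the equivalence classes of its minimal extensions.
\end{theorem}

No unitarity is needed here; see \cite[Section 1]{OY23} and \cite{JFR24} for this formulation. The category $\s I_1$ is the usual Ising category.

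\section{Time Reversal on Stacked Categories}\label{sec:TimeReversal}

We now develop three tools. The first stacks antilinear functors, the second extends them from the even part, and the third upgrades them to real structures.

\begin{definition}
An antilinear braided autoequivalence is \emph{admissible} if it fixes $\psi$, and its restriction to the even part belongs to a real structure in which $\psi$ is quaternionic.
\end{definition}

\begin{lemma}\label{lem:StackT}
Admissible functors $T_{\s C}$ and $T_{\s D}$ induce an antilinear braided autoequivalence $T$ of $\s C\odot\s D$, which acts on underlying objects and morphisms by $T_{\s C}\boxtimes T_{\s D}$. It satisfies
\[T(x\odot y)\cong T_{\s C}x\odot T_{\s D}y,\qquad T\varphi=\varphi T,\]
and both $T$ and $\varphi T$ are admissible.
\end{lemma}

\begin{proof}
Put $E=T_{\s C}\boxtimes T_{\s D}$, and let $u\colon E^2\to\id$ be the product of the two real structures on $\s C_0\boxtimes\s D_0$. Rescale an isomorphism $t\colon Eb\to b$ so that it extends to an algebra isomorphism $E\Lambda\to\Lambda$. This determines $t$ up to sign. Define $T$ by applying $E$ to a module and transporting the action along $t$. Using $-t$ instead gives the functor $\varphi T=T\varphi$.

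Both fermions are quaternionic, so $t\circ E(t)=\kappa u_b$ with $\kappa>0$. Both $t\circ E(t)$ and $u_b$ extend to algebra maps, so $\kappa^2=1$. Hence $t\circ E(t)=u_b$, and the same holds for $-t$. It follows that $u_X$ is a module map $T^2X\to X$ for every even module $X$. These maps give real structures for both $T$ and $\varphi T$ on the even part. The free module functor intertwines the real structures, so $\psi\odot\1$ is quaternionic.
\end{proof}

\begin{lemma}\label{lem:Extend}
Let $\s C$ be a reduced spin category such that $\tau/|\tau|$ is a $16$th root of unity. Let $T_0$ be an antilinear braided autoequivalence of $\s C_0$. Then there is a $\nu$ such that $T_0$ extends, up to monoidal isomorphism, to an antilinear braided autoequivalence of $\s C\odot\s I_\nu$. The same then holds for $\nu+8$.
\end{lemma}

\begin{proof}
For a minimal extension $(\s D,\iota)$ of $\s C_0$, let $\overline{\s D}$ be $\s D$ with the conjugate action of the scalars. Then $\s D^\dagger:=(\overline{\s D},\iota T_0)$ is another minimal extension of $\s C_0$. An equivalence $\s D\simeq\s D^\dagger$ is precisely an extension of $T_0$ to $\s D$.

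By Theorem \ref{thm:Sixteen}, $\s C^\dagger\simeq\s C\odot\s I_a$ for some $a$. Comparing Gauss sums by Lemma \ref{lem:TwoTwists} and \eqref{eqn:GaussStack} gives
\[\overline\tau=\pm\, e^{2\pi ia/16}\,\tau .\]
Since $\overline\tau/\tau$ is an $8$th root of unity, $a$ is even. Gauss sums also show that $\overline{\s I_\nu}\simeq\s I_{-\nu}$. Therefore
\[(\s C\odot\s I_\nu)^\dagger\simeq\s C^\dagger\odot\s I_{-\nu}\simeq\s C\odot\s I_{a-\nu},\]
and we may take either solution of $2\nu=a$.
\end{proof}

For the third tool we must recognize when the square of a functor is trivial.

\begin{lemma}\label{lem:Dichotomy}
Let $\s C$ be a reduced spin category, and let $F$ be a linear monoidal autoequivalence whose restriction to $\s C_0$ is monoidally isomorphic to the identity. Then either $F$ is monoidally isomorphic to the identity, or $Fx\cong\psi x$ for all odd $x$.
\end{lemma}

\begin{proof}
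We may assume that $F$ is the identity on $\s C_0$. Its restriction to $\s C_1$ is then an autoequivalence of $\s C_0$-bimodule categories. The bimodule $\s C_1$ is invertible \cite[Theorem 6.1]{ENO10}, so this restriction is isomorphic to $z\otimes-$ for an invertible object $z$ of the center $\s Z(\s C_0)$ \cite[Section 5.1]{ENO10}. If the underlying object of $z$ is $\psi$, we are done.

Otherwise the underlying object is $\1$. The half-braiding is then an element of $\Aut_\otimes(\id_{\s C_0})$, so $z$ is the unit. We may thus assume that $F$ is the identity functor, with a tensorator $J_{x,y}$ that is trivial unless both $x$ and $y$ are odd. For odd simples $x,y,w$, the coherence axiom becomes
\[J_{x,y}\otimes\id_w=\id_x\otimes J_{y,w}.\]
Taking the partial trace over $w$ shows that $J_{x,y}$ is a scalar. The same equation then shows that this scalar is independent of $x$ and $y$. Rescaling the odd objects by a square root of it trivializes $J$.
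\end{proof}

\begin{proposition}\label{prop:Cancel}
Let $\s C$ and $\s D$ be spin categories with admissible functors $T_{\s C}$ and $T_{\s D}$, and suppose that $\s C\odot\s D$ is reduced. Suppose also that there are odd simples $x\in\s C$ and $y\in\s D$ with
\[T_{\s C}^2x\cong\psi x\not\cong x,\qquad T_{\s D}^2y\cong\psi y\not\cong y.\]
Then one of the functors $T$ and $\varphi T$ of Lemma \ref{lem:StackT} belongs to a real structure on all of $\s C\odot\s D$.
\end{proposition}

\begin{proof}
Let $X=x\odot y$. By Lemma \ref{lem:StackSimples}, we have $T^2X\cong\psi x\odot\psi y\cong X$ and $\psi X\not\cong X$. Since $T$ is admissible, Lemma \ref{lem:Dichotomy} applies to $T^2$ and gives a monoidal isomorphism $u\colon T^2\to\id$. Define $\delta,\gamma\in\Aut_\otimes(\id)=\{1,\epsilon\}$ by
\[T(u_Y)=\delta_{TY}\,u_{TY},\qquad \varphi(u_Y)=\gamma_{\varphi Y}\,u_{\varphi Y}.\]
We have $(\varphi T)^2=T^2$, and
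\[\varphi T(u_Y)=(\delta\gamma)_{\varphi TY}\,u_{\varphi TY}.\]
So $(T,u)$ is a real structure if $\delta=1$, and $(\varphi T,u)$ is one if $\delta\gamma=1$. It therefore suffices to prove that $\gamma=\epsilon$.

Suppose that $\gamma=1$. Then $u_X$ and $u_{\varphi X}$ have the same underlying morphism. The underlying object of $X$ is $p\oplus q$, where $p=x\boxtimes y$ and $q=p\otimes b$ are nonisomorphic simples. The map $g=\id_p\oplus(-\id_q)$ is a module isomorphism $\varphi X\to X$, so naturality of $u$ gives
\[g\circ u_{\varphi X}=u_X\circ T^2(g).\]
Write $E=T_{\s C}\boxtimes T_{\s D}$ and restrict this equation to the summand $E^2p$. There $T^2(g)$ is the identity. But $E^2p\cong q$, so $u_X$ maps this summand isomorphically onto $q$, where $g=-\id$. The two sides are thus nonzero and opposite, which is a contradiction.
\end{proof}

\section{Time Reversal on Categories of Type \texorpdfstring{$SU(2)_6$}{SU(2) Level 6}}\label{sec:SU26}

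For a primitive $4r$th root of unity $A$, let $\s S_A$ be the Temperley-Lieb-Jones category with Kauffman variable $A$ \cite{KL94}. It is nondegenerate and is defined over $\bb Q(A)$. Its simple objects $X_0,\dots,X_{r-2}$ have the fusion rules of $SU(2)_{r-2}$. Put $[n]=(A^{2n}-A^{-2n})/(A^2-A^{-2})$. We use the ribbon twist that differs from the skein-theoretic one by $(-1)^j$ on $X_j$, so that
\begin{equation}\label{eqn:TLJ}
d(X_j)=[j+1],\qquad\theta_{X_j}=A^{j(j+2)},\qquad\chi_{X_j}(X_2)=1+A^{4(j+1)}+A^{-4(j+1)}.
\end{equation}
The braiding acts on the summand $X_l$ of $X_j\otimes X_j$ by the scalar
\begin{equation}\label{eqn:Eigenvalue}
(-1)^{j-l/2}A^{l(l+2)/2-j(j+2)}.
\end{equation}

\begin{notation}
Let $\zeta=e^{2\pi i/32}$, $\s S=\s S_\zeta$ and $\s S'=\s S_{\zeta^3}$. For the rest of this section, $A$ is $\zeta$ or $\zeta^3$. We write $\psi=X_6$ and $s=X_2$.
\end{notation}

With the fermion $\psi$, the category $\s S_A$ is a spin category. Its even part $\s B_A$ has simple objects $\1$, $s$, $\psi s=X_4$ and $\psi$, with
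\[s\otimes s\cong\1\oplus s\oplus\psi s .\]
The dimension of $s$ is $1+\sqrt2$ in $\s S$ and $1-\sqrt2$ in $\s S'$. Table \ref{table:Odd} records what \eqref{eqn:TLJ} gives for the odd simples. Its last two rows use $[2]>0$, $[6]=[2]$ and $[4]/[2]=A^4+A^{-4}=\pm\sqrt2$.

\begin{table}[!h]
\caption{The odd simple objects of $\s S$ and $\s S'$}
\label{table:Odd}
\begin{tabular}{|c|c|c|}\hline
$\psi$-orbit & $\{X_1,X_5\}$ & $\{X_3\}$\\ \hline
$\chi_x(s)$ & $+1$ & $-1$\\ \hline
Sign of $d(x)$ in $\s S$ & $+$ & $+$\\ \hline
Sign of $d(x)$ in $\s S'$ & $+$ & $-$\\ \hline
\end{tabular}
\end{table}

Only these objects contribute to the Gauss sum, which is
\begin{equation}\label{eqn:GaussS}
\tau(\s S_A)=2[2]^2(A^3+A^{15})=2[2]^2(A^6+A^{-6})\,A^9\;\in\;\bb R^\times\!\cdot A^9 .
\end{equation}

\subsection{The even part}

The following lemma is known. The symmetry appears in \cite{FCV13}, and the underlying monoidal autoequivalence is treated in \cite{EM18}. We give a proof because we need a precise form.

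We use the classification of trivalent categories. These are the nondegenerate pivotal categories generated by a rotationally invariant vertex on a symmetrically self-dual object $X$, with $\dim\Hom(\1,X^{\otimes n})=1,0,1,1$ for $n=0,1,2,3$. By \cite[Theorem A]{MPS17}, a trivalent category with $\dim\Hom(\1,X^{\otimes4})\le3$ is determined by $d(X)$. For $d(X)=d(s)$ it is the full subcategory of $\s B_A$ on the tensor powers of $s$.

\begin{lemma}\label{lem:EvenT}
The category $\s B_A$ has an admissible functor $T$ with $Ts\cong\psi s$.
\end{lemma}

\begin{proof}
Put $X=\psi s$. By \eqref{eqn:Eigenvalue}, the braidings have the following eigenvalues:
\[
\begin{array}{c|ccc}
 & \1 & s & \psi s\\ \hline
\beta_{s,s} & A^{-8} & -A^{-4} & A^4\\
\beta_{X,X} & A^{8} & A^{-4} & -A^4
\end{array}
\]
Since $\theta_X=A^{24}$, rotation acts on $\Hom(\1,X^{\otimes2})$ by $\theta_XA^8=1$, and on $\Hom(\1,X^{\otimes3})$ by $\theta_X(-A^4)^2=1$.

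Let $\s V$ be the pivotal subcategory generated by the vertex on $X$. Its quotient by negligible morphisms is a trivalent category with $d(X)=d(s)$, so this quotient is the category of tensor powers of $s$. Exchanging $s$ and $X$ is an automorphism of the fusion ring, and hence $\Hom(\1,s^{\otimes n})$ and $\Hom(\1,X^{\otimes n})$ have the same dimension. It follows that $\s V$ is full and has no nonzero negligible morphisms. We obtain a linear monoidal autoequivalence $\rho$ of $\s B_A$ that exchanges $s$ and $X$.

The loop value is real, so conjugating the coefficients of Temperley-Lieb diagrams is an antilinear monoidal autoequivalence that fixes all objects. Let $T$ be its composite with $\rho$. Conjugating the first row of the table and exchanging its last two entries gives the second row. Thus $T$ carries $\beta_{s,s}$ to $\beta_{X,X}$. Since $s$ generates $\s B_A$, the functor $T$ is braided.

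Choose an isomorphism $T^2s\to s$ under which $T^2$ fixes the vertex $m\colon s\otimes s\to s$. Then $T^2$ multiplies the cup by some $\lambda$ and the cap by $\lambda^{-1}$. The bigon $m(m\otimes\id)(\id\otimes\mathrm{cup})$ is a nonzero multiple of $\id_s$, so $\lambda=1$. These morphisms generate, and we get a monoidal isomorphism $u\colon T^2\to\id$. Because $s$ is a summand of $s\otimes s$, the group $\Aut_\otimes(\id_{\s B_A})$ is trivial. Therefore $T(u_x)=u_{Tx}$ for all $x$.

Finally, consider $f=\beta_{Ts,s}(\id\otimes u_s)\colon T(s\otimes Ts)\to s\otimes Ts$. Naturality of the braiding gives
\[f\circ T(f)=\beta_{Ts,s}\,\beta_{s,Ts}\circ u_{s\otimes Ts}.\]
The object $\psi$ occurs once in $s\otimes Ts$, and the double braiding acts on it by $\theta_\psi/(\theta_s\theta_{\psi s})=-1$. So $\psi$ is quaternionic.
\end{proof}

\subsection{Extension to the odd objects}

Consider a stack of $n\geq1$ categories $\s S_A$ and any number of categories $\s I_\nu$. Write $s_1,\dots,s_n$ for the copies of $s$. By Lemma \ref{lem:StackSimples}, the even simples are the $2^{n+1}$ objects
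\begin{equation}\label{eqn:EvenSimples}
\psi^es_I,\qquad\text{where }e\in\{0,1\},\quad I\subseteq\{1,\dots,n\},\quad s_I=\textstyle\bigotimes_{i\in I}s_i .
\end{equation}
The Frobenius-Perron dimension of $\psi^es_I$ is $(1+\sqrt2)^{|I|}$. The even part is generated by the $s_i$, and each $s_i$ is a summand of its own square. Hence every such stack is reduced.

An odd simple $X$ is a summand of a stack of odd simples, one from each factor. If $x_i$ is the one from the $i$th category $\s S_A$, then $\chi_X(s_i)=\chi_{x_i}(s)=\pm1$. Suppose that $T$ is antilinear and braided, with $T\psi\cong\psi$ and $Ts_i\cong\psi s_i$. Then \eqref{eqn:Chi} gives
\begin{equation}\label{eqn:ChiFlip}
\chi_{TX}(s_i)=\chi_{TX}\big(T(\psi s_i)\big)=-\chi_X(s_i).
\end{equation}

\begin{proposition}\label{prop:Halves}
For some $\nu$, the spin category $(\s S\odot\s I_\nu)\odot\s S_A$ has an admissible functor $T$ and an odd simple $P$ such that
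\[Ts_1\cong\psi s_1,\qquad Ts_2\cong\psi s_2,\qquad T^2P\cong\psi P\not\cong P.\]
The same holds for $\nu+8$. The odd simples form two $\psi$-orbits of size two and two of size one.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:EvenT} and \ref{lem:StackT} give a functor $T_0$ on $\s B_\zeta\odot\s B_A$ such that $T_0$ and $\varphi T_0$ are admissible and send each $s_i$ to $\psi s_i$. By \eqref{eqn:GaussS}, the phase of $\tau(\s S\odot\s S_A)$ is $\pm(\zeta A)^9$, which is a $16$th root of unity. Lemma \ref{lem:Extend} therefore extends $T_0$ to a functor $T$ on
\[(\s S\odot\s S_A)\odot\s I_\nu\simeq(\s S\odot\s I_\nu)\odot\s S_A,\]
for two values of $\nu$ that differ by $8$. Let $\varphi$ refer to the outer stack on the right. Both $T$ and $\varphi T$ are admissible and send each $s_i$ to $\psi s_i$.

By Lemma \ref{lem:StackSimples} and Table \ref{table:Odd}, each of $\s S\odot\s I_\nu$ and $\s S_A$ has two odd $\psi$-orbits. One has size two, the other has size one, and $\chi(s)$ takes opposite values on them. The stack then has four odd orbits, which are distinguished by the pair of signs $(\chi(s_1),\chi(s_2))$. The two orbits of size two give an orbit $\{P,\psi P\}$, whose members are fixed by $\varphi$. The two orbits of size one give an orbit $\{Q_+,Q_-\}$, whose members are exchanged by $\varphi$. The remaining two orbits have size one.

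The orbits $\{P,\psi P\}$ and $\{Q_+,Q_-\}$ have opposite pairs of signs, so $T$ exchanges them by \eqref{eqn:ChiFlip}. Say $TP\cong Q_+$. Then
\[T^2P\cong TQ_+,\qquad(\varphi T)^2P\cong\varphi TQ_-\cong TQ_- .\]
These are the two different members of $\{P,\psi P\}$. So one of $T$ and $\varphi T$ has all the required properties.
\end{proof}

\section{Non-existence of Twists over the Reals}\label{sec:Main}

\begin{definition}
Let $\s M$ and $\s M'$ be categories given by Proposition \ref{prop:Halves} for $A=\zeta$ and $A=\zeta^3$ respectively. Put $\s R=\s M\odot\s M'$, and number the copies of $s$ so that $s_4$ comes from $\s S'$.
\end{definition}

\begin{theorem}\label{thm:Main}
The category $\s R$ has a real structure whose real form $\s R_{\bb R}$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item It is a nondegenerate braided fusion category over $\bb R$ with $\End(\1)=\bb R$, and it admits no twist. Equivalently, it admits no pivotal structure.
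\item It has $8$ real, $8$ quaternionic and $20$ complex simple objects.
\item Its complexification $\s R$ has rank $56$ and no nontrivial Tannakian subcategory. There are exactly two twists on $\s R$. Both are ribbon, and their Gauss sums are $\pm16(1+\sqrt2)\,i$.
\end{enumerate}
\end{theorem}

\begin{proof}
The spin category $\s R$ is reduced, and Proposition \ref{prop:Halves} supplies the other hypotheses of Proposition \ref{prop:Cancel}. We obtain a real structure $(T,u)$ on $\s R$ with $Ts_i\cong\psi s_i$ for all four $i$. The fermion is quaternionic, because $T$ is admissible and $u$ is unique on the even part.

Let $X$ be an odd simple of $\s R$. By Lemma \ref{lem:StackSimples}, $d(X)$ is a positive multiple of a product of dimensions of odd simples, one from each factor. All of these are positive, except possibly the one from $\s S'$. Table \ref{table:Odd} therefore gives
\[\sgn d(X)=\chi_X(s_4).\]
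By \eqref{eqn:ChiFlip}, the real numbers $d(TX)$ and $d(X)$ have opposite signs. So $T$ does not fix $\theta$, by \eqref{eqn:Transport}. By Lemma \ref{lem:TwoTwists}, it exchanges the only two twists of $\s R$, and their Gauss sums are imaginary. Fact \ref{fact:Descent} now proves (i).

There are $32$ even simples by \eqref{eqn:EvenSimples}. Each of $\s M$ and $\s M'$ has two odd orbits of each size, so $\s R$ has eight odd orbits of each size by Lemma \ref{lem:StackSimples}. This gives $24$ odd simples, and rank $56$. The functor $T$ fixes no odd simple, and it fixes $\psi^es_I$ exactly when $|I|$ is even. Tensoring with the quaternionic object $\psi$ exchanges the real and the quaternionic objects among these $16$. The other $40$ simples form $20$ orbits, which proves (ii).

The even and odd parts have equal global dimension, so
\[|\tau|^2=4\prod_{i=1}^4\big(1+d(s_i)^2\big)=4(4+2\sqrt2)^3(4-2\sqrt2)=256(1+\sqrt2)^2 .\]
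Finally, let $\s E\subseteq\s R$ be Tannakian. Its objects have integer Frobenius-Perron dimensions and $\psi\notin\s E$, so $\s E\cap\s R_0$ is trivial. An odd simple of $\s E$ would then be invertible. By nondegeneracy, the double braiding embeds the group of invertible objects into $\Aut_\otimes(\id_{\s R})=\{1,\epsilon\}$, so the only invertible objects are $\1$ and $\psi$. Hence $\s E$ is trivial, which completes (iii).
\end{proof}

The same sign argument shows that time reversal exchanges the twists of $\s M'$. It fixes those of $\s M$, since only one of them has positive dimensions. This verifies Table \ref{table:Summary}.

\begin{remark}
We can now identify $\s R$ explicitly. It has the form
\[\s R\simeq\s S\odot\s S\odot\s S\odot\s S'\odot\s I_\mu ,\]
so by \eqref{eqn:GaussS} its Gauss sum is a real multiple of $e^{2\pi i(27+\mu)/16}$. This is imaginary only if $\mu\equiv1\pmod8$. Using the freedom to replace $\nu$ by $\nu+8$ in Proposition \ref{prop:Halves}, we may and do take $\mu=1$.
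\end{remark}

\begin{corollary}\label{cor:Center}
The Drinfeld center of $\s R_{\bb R}$ has no pivotal structure.
\end{corollary}

\begin{proof}
The braiding embeds $\s R_{\bb R}$ in its center as a fusion subcategory, and pivotal structures restrict to fusion subcategories.
\end{proof}

\begin{corollary}\label{cor:Canonical}
It is impossible to choose a twist on each complex nondegenerate braided fusion category that admits one, in such a way that the choices are preserved by braided equivalences and by complex conjugation.
\end{corollary}

\begin{proof}
The twist chosen for $\s R$ would be fixed by $T$.
\end{proof}

We conclude this section by showing that the central charges $\pm2$ are the only ones that a real form allows beyond $0$ and $4$.

\begin{proposition}\label{prop:Even}
If a nondegenerate braided fusion category has a real structure, then each of its ribbon twists has a real or an imaginary Gauss sum.
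\end{proposition}

\begin{proof}
Suppose that $T$ carries the ribbon twist $\theta$ to $\eta\theta$. Both are ribbon, so $\eta\in\Aut_\otimes(\id)$ takes the values $\pm1$. Since $T^2\cong\id$, the functor $T$ fixes $\eta$. By nondegeneracy, $\eta$ is the double braiding with a unique invertible object $g$ \cite[Lemma 3.31]{DGNO10}, and so $Tg\cong g$. The root of unity $\beta_{g,g}$ is then real, and $\theta_g=d(g)\beta_{g,g}=\pm1$. By \eqref{eqn:Transport},
\[\overline\tau=\sum_xd(x)^2\eta_x\theta_x=\theta_g^{-1}\sum_xd(gx)^2\theta_{gx}=\pm\tau.\qedhere\]
\end{proof}

\section{Non-existence of Twists over Other Fields}\label{sec:Fields}

Let $K$ be a field of characteristic zero. If we do not insist on a particular category over $\overline K$, the obstructions to descent can be removed by enlarging the group that acts. This is a familiar device; compare \cite{SS24}. Note that a $K$-linear monoidal autoequivalence of a fusion category over $\overline K$ is semilinear for some element of $\Gal(\overline K/K)$.

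\begin{proposition}\label{prop:General}
Let $\s C$ be a braided fusion category over $\overline K$. Suppose that no twist of $\s C$ is fixed by all $K$-linear braided autoequivalences. Then there is a nondegenerate braided fusion category over $K$, with $\End(\1)=K$, that has no twist.
\end{proposition}

\begin{proof}
There are finitely many twists, so finitely many of these autoequivalences already have no common fixed twist. Choose a finite Galois extension $E/K$ containing their structure constants and those of $\s C$. They then act on a split form $\s C_E$, and their isomorphism classes generate a group $\Gamma$.

We claim that $\Gamma$ is finite. By \cite[Theorem 2.31]{ENO05}, $\s C$ has finitely many $\overline K$-linear monoidal autoequivalences up to isomorphism. So the elements of $\Gamma$ that are $E$-linear and become trivial over $\overline K$ form a subgroup of finite index, which is therefore finitely generated. Its elements are forms of the identity functor, so it embeds in the torsion abelian group $H^1(\Gal(\overline K/E),\Aut_\otimes(\id_{\s C}))$. The claim follows.

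The obstruction to an action of $\Gamma$ on $\s C_E$ lies in $H^3(\Gamma,\Aut_\otimes(\id_{\s C_E}))$. The coefficients are finite, and $\Gamma$ is a quotient of a free profinite group, whose cohomological dimension is at most one. Hence the obstruction vanishes on some finite group $G$ that surjects onto $\Gamma$, and $G$ acts on $\s C_E$. We may assume that $G$ has trivial center. Indeed, we can replace it by $V\rtimes G$, acting through $G$, where $V$ is the augmentation ideal of $\bb F_p[G]$ for a prime $p\nmid|G|$.

The equivariantization $\s D=(\s C_E)^G$ is a braided fusion category over $L=E^G$ with $\End(\1)=L$. It contains the commutative algebra $O$ of $E$-valued functions on $G$. This algebra has trivial double braiding with every object, and its automorphisms are the right translations by $G$. The category of $O$-modules in $\s D$ is $\s C_E$, and twisting modules by translations recovers the action of $G$ (as in \cite[Section 4.2]{DGNO10}).

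Suppose that $\s D$ has a twist $\theta$. Then $\theta_O$ is an algebra automorphism, and it commutes with $G$ by naturality. So $\theta_O=\id$. It follows that $\theta_X$ is a module map for every $O$-module $X$. This defines a twist on $\s C_E$, which is fixed by $G$ because it does not depend on the module structures. That contradicts the choice of $\Gamma$, so $\s D$ has no twist.

It remains to pass from $L$ to $K$. The group $\Gal(E/K)$ acts semilinearly on the Deligne product of the categories $\s D\otimes_{L,\iota}E$, taken over all $K$-embeddings $\iota\colon L\to E$, by permuting the factors. By \cite{EG12} this product descends to a braided fusion category $\s D'$ over $K$ with $\End(\1)=K$. Since $\s D'\otimes_KL$ contains $\s D$, the category $\s D'$ has no twist. Its center is nondegenerate and contains $\s D'$, so the center is the required category.
\end{proof}

\begin{theorem}\label{thm:Fields}
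Let $K$ be a field of characteristic zero that does not contain all roots of unity of $2$-power order. Then there is a nondegenerate braided fusion category over $K$, with $\End(\1)=K$, that admits no pivotal structure.
\end{theorem}

\begin{proof}
The action of $\Gal(\overline K/K)$ on these roots of unity has a nontrivial closed image $U\subseteq\bb Z_2^\times$. Either $U=\{\pm1\}$, or $U$ is open. We verify the hypothesis of Proposition \ref{prop:General} in each case.

Suppose first that some $\sigma$ inverts all roots of unity of $2$-power order. The category $\s R$ has a form over $\bb Q(\zeta)$, because its five factors and the condensed algebra do. By Theorem \ref{thm:Main}, this form and its conjugate under $\zeta\mapsto\zeta^{-1}$ become equivalent over $\bb C$. By the Nullstellensatz they also become equivalent over $\overline K$. This gives a $\sigma$-semilinear braided autoequivalence over $\overline K$. It fixes neither twist, since $\sigma$ negates the Gauss sums $\pm16(1+\sqrt2)i$.

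Now suppose that $U$ is open. Then $1+r\in U$ for some power of two $r\geq4$. Let $A$ be a primitive $4r$th root of unity and put $i=A^r$, so that $\sigma(A)=iA$ for some $\sigma$. Let $\s P$ be the pointed braided category on $\bb Z/4r\bb Z$ with quadratic form $a\mapsto A^{-a^2}$. Let $\s H\subseteq\s S_A\boxtimes\s P$ be spanned by the objects $X_j\boxtimes a$ with $j\equiv a\pmod2$, and put $X=X_1\boxtimes1$.

The category $\s S_{iA}$ is obtained from $\s S_A$ by twisting the associator and braiding by the quadratic form $a\mapsto i^{a^2}$ on the grading group $\bb Z/2\bb Z$. Indeed, this twisting negates the loop value and multiplies the eigenvalues $A$ and $-A^{-3}$ of the crossing by $i$, which gives the skein relations for $iA$. On the $\sigma$-conjugate of $\s H$ we may move this twisting to the pointed factor, whose form becomes
\[i^{a^2}(iA)^{-a^2}=A^{-a^2}.\]
Pointed braided categories are classified by their quadratic forms \cite{JS93}, so $\s H$ has a $\sigma$-semilinear braided autoequivalence that fixes $X$.

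The map $a\mapsto-a$ gives a linear braided autoequivalence of $\s H$ that sends $X$ to $X^*$. For a twist fixed by it,
\[d(X)^2=d(X)\,d(X^*)=(A^2+A^{-2})^2,\]
since the middle term is independent of the pivotal structure. Then $\sigma(d(X))=-d(X)\neq d(X)$, so this twist is not fixed by the semilinear autoequivalence.
\end{proof}

\end{document}
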